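\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\cC{\mathcal C}\def\cK{\mathcal K}\def\cO{\mathcal O}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cV{\mathcal V}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\ZZ{\mathbb Z}
\def\be{\mathbf e}\def\eps{\varepsilon}

\begin{document}
\title{Decay of correlations for billiard flows:\\ every polynomial rate occurs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $a>0$ we construct a compact planar billiard table, with finitely many walls and no cusps, whose flow is hyperbolic and has correlations decaying exactly like $t^{-a}$ in continuous time. We find the leading term for all H\"older observables. If $a$ is rational, all walls are circular arcs or segments. In particular, a chaotic billiard flow can mix more slowly than any prescribed power of $t$. The slow mixing comes from a resonator of small concentric mirrors placed inside a Sinai billiard.
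\end{abstract}

\tableofcontents

\section{Background and the main results}

The classical slowly mixing billiards, such as stadia and dispersing tables with cusps, have collision maps whose correlations decay like $1/n$ \cite{CZ05,CM07,CZ08}. Zhang \cite{Z} asked whether a billiard can mix more slowly, and studied cusps at flat points for this purpose. They give the rate $n^{-a}$ for any $a\in(0,1)$. This rate is sharp \cite{BMT}, and Birkhoff sums obey stable laws \cite{JZ}.

These effects come from measuring time in collisions. A long series of collisions in a cusp takes a bounded amount of physical time, and for ordinary cusps the flow mixes faster than any power \cite{BM}. So for the motion of the particle itself the question remained open.

In continuous time, correlations decay exponentially for Sinai billiards with finite horizon \cite{BDL}. They are $\cO(1/t)$ for infinite horizon and for stadia \cite{BBM}. Polynomial upper bounds for the tables with flat points of \cite{CZ05b} are in \cite{Bo}. Heavy-tailed sojourn times and nonstandard limit laws have been found for flows on non-compact spaces, namely surfaces with curved horns \cite{Br} and tables of infinite area \cite{LPZ}. Sharp asymptotics are known for collision maps \cite{BMT} and for a class of expanding semiflows \cite{MT}. To our knowledge, no hyperbolic billiard flow in a compact table with finitely many walls was known to mix at a rate $t^{-a}$ with $a<1$. We show that every $a>0$ occurs.

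Let $Q\subset\mathbb R^2$ be a billiard table. Its flow $\Phi^t$ acts on $Q\times\mathbf S^1$ and preserves the normalized Liouville measure $\nu$. Put
$$\cC_t(f,g)=\int f\cdot g\circ\Phi^t\,d\nu-\nu(f)\nu(g).$$
A closed polygon of length $T$ in $Q$, traversed at unit speed in its two directions, gives two $T$-periodic paths $\gamma^\pm$ in $Q\times\mathbf S^1$. They define the periodic function
$$P_{f,g}(t)=\frac1{2T}\sum_\pm\int_0^T\bigl(f(\gamma^\pm(u))-\nu(f)\bigr)\bigl(g(\gamma^\pm(u+t))-\nu(g)\bigr)\,du .$$

\begin{theorem}\label{main}
For every $a>0$ there are a compact connected table $Q\subset\mathbb R^2$, a closed polygon in $Q$ and a constant $c_Q>0$ with the following properties.
\begin{itemize}
\item[(1)] The boundary of $Q$ consists of finitely many arcs and has no cusps. All arcs but one are circular or straight. The remaining one is dispersing and can be given any prescribed finite smoothness. If $a$ is rational, it is circular too.
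\item[(2)] The flow is mixing, and its transversal Lyapunov exponents are nonzero almost everywhere.
\item[(3)] For all H\"older functions $f,g$ on $Q\times\mathbf S^1$,
$$\cC_t(f,g)=c_Q\,t^{-a}\bigl(P_{f,g}(t)+o(1)\bigr),\qquad t\to\infty .$$
In particular, $t^a\cC_t(f,g)\to c_Q\,\nu(f)\nu(g)$ if $f$ and $g$ vanish on $\gamma^\pm$.
\end{itemize}
\end{theorem}

Integrating (3) twice gives anomalous fluctuations in physical time, with any exponent between the diffusive and the ballistic one.

\begin{corollary}
Let $a<1$, let $f$ be a H\"older function of the position, and let $\bar f$ be its mean over the polygon. Then
$$\lim_{t\to\infty}t^{a-2}\,\mathrm{Var}_\nu\int_0^tf\circ\Phi^s\,ds=\frac{2c_Q(\bar f-\nu(f))^2}{(1-a)(2-a)} .$$
\end{corollary}

The idea is as follows. Reflections in concentric circles preserve angular momentum and act as twist maps. Reflections from the inside and from the outside twist in opposite directions, so along a suitable closed polygon the twists cancel to high order. Nearby orbits then drift very slowly.

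Periodic orbits that are degenerate to high order were obtained earlier by Callis \cite{Ca}, by perturbing convex tables. Our main difficulty is different: such an orbit must not create elliptic islands or other ergodic components. We cut two of the mirrors exactly at the polygon, and arrange that each of the two edges is imaged onto the other to high order. The trap is then a cusp in \emph{phase space}. It is so thin that orbits leave it before their derivatives change appreciably. Finally we shrink the whole device, so that Bunimovich's defocusing mechanism \cite{Bu} applies to every ray that leaves it.

\medskip\noindent\emph{Convention.} We write $A\asymp B$ if $A/B$ lies between two positive constants. The letters $C,c>0$ and $\vartheta\in(0,1)$ denote constants that may change from line to line. In Sections 4 and 6 they do not depend on the scale $\eps$ introduced below, up to the point where $\eps$ is fixed.

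\section{General scheme}

In Section 3 we build a \emph{resonator}: $m$ small disjoint obstacles at the vertices of a closed polygon. It is placed in the following table.

Take discs of radius $0.4$ centred on $\ZZ^2$ and discs of radius $0.15$ centred on $\ZZ^2+(\frac12,\frac12)$. The large discs leave only horizontal and vertical corridors, and the small discs block these. Remove all discs that meet the ball of radius $2m$ about the origin $O$. The horizon remains finite. Let $Q_0$ be the part of the square $[-N_0,N_0]^2$ outside the discs, where the integer $N_0$ is much larger than the longest free path.

Rotate the resonator so that every ray from $O$ parallel to a side of the polygon first meets a disc transversally. This excludes finitely many rotations. Then scale it by a small factor $\eps$ about $O$ and remove its obstacles from $Q_0$. The result is $Q$.

Reflection in the sides of the square unfolds $Q_0$ to a finite horizon Sinai billiard on a torus. It unfolds $Q$ to the same billiard with four copies of the resonator, and no disc is visible from two copies. From now on we work on the torus and lift the observables.

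Let $M$ be the collision space of the discs, with the usual coordinates $(r,\varphi)$ and the probability $d\mu=\mathrm{const}\cdot\cos\varphi\,dr\,d\varphi$. Let $F_0:M\to M$ be the collision map without the resonators. Let $F:M\to M$ be the first return map with the resonators, and let $h$ be its return time under the flow. Both maps preserve $\mu$ and are reversible. Put
$$E_t=\{\text{phase points that hit no disc during }[0,t]\}.$$
We follow the inducing scheme of \cite{CZ05,Z} and prove three statements.

\medskip\noindent\textbf{(F1)} $\nu(E_t)=(c_Q+o(1))t^{-a}$, and orbits in $E_t$ stay in phase with $\gamma^\pm$.

\smallskip\noindent\textbf{(F2)} For small $\eps$ the map $F$ is mixing and has a Young tower with exponential tails.

\smallskip\noindent\textbf{(F3)} If $f,g$ are H\"older with zero mean, then $\cC_t(f,g)=\int_{E_t}f\cdot g\circ\Phi^t\,d\nu+o(t^{-a})$.

\medskip
Section 5 proves (F1), Sections 4 and 6 prove (F2), and Section 7 proves (F3). The polygon is constructed in the Appendix. Standard facts on Sinai billiards are taken from \cite{CM}. One of them is that the length of a billiard path from $(r,\varphi)$ to $(r_1,\varphi_1)$ has differential
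\begin{equation}\label{action}
\sin\varphi_1\,dr_1-\sin\varphi\,dr .
\end{equation}

\section{The resonator series}

In this section the resonator stands alone in the plane, at scale one.

\subsection{The polygon and the mirrors}

Let $\be(\theta)=(\cos\theta,\sin\theta)$. We denote by $(L,\theta)$ the oriented line $u\mapsto L\be(\theta)+u\be'(\theta)$. A one-parameter family of lines is focused at the point $u=dL/d\theta$.

Let $w_i\ne0$ for $i\in\ZZ/m\ZZ$. Let $C_i$ be the circle about $O$ of radius $R_i=(1+w_i^{-2})^{1/2}$. It reflects from the inside if $w_i>0$ and from the outside if $w_i<0$. Put $\alpha_i(L)=\operatorname{sgn}(w_i)\arccos(L/R_i)$. The line $(L,\theta)$ is reflected at the point of $C_i$ with polar angle $\theta+\alpha_i(L)$, and
\begin{equation}\label{twist}
(L,\theta)\mapsto(L,\theta+2\alpha_i(L)),\qquad \alpha_i'(L)=-\frac{w_i}{\sqrt{1-w_i^2(L^2-1)}} .
\end{equation}
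Let $\theta_i=\theta_{i-1}+2\alpha_i(1)$, let $l_i$ be the line $(1,\theta_i)$, and let $q_i=l_{i-1}\cap l_i\in C_i$. The signed distance from $q_i$ to $q_{i+1}$ along $l_i$ is $w_i^{-1}+w_{i+1}^{-1}$. Hence the $q_i$ form a closed billiard polygon if
\begin{equation}\label{closed}
\sum_i2\alpha_i(1)\in2\pi\ZZ,\qquad w_i^{-1}+w_{i+1}^{-1}>0\ \text{ for all }i .
\end{equation}
For $1\le i\le m$ put
$$G_i(p)=A_i(1+p)-A_i(1),\qquad A_i=\alpha_0+2(\alpha_1+\dots+\alpha_{i-1})+\alpha_i .$$

\begin{proposition}\label{polygon}
For integers $k>j\ge3$ there are an even $m=2\bar m\ge8$ and numbers $w_i$ satisfying \eqref{closed} and the following conditions.
\begin{itemize}
\item[(P1)] At $p=0$, $G_m$ vanishes to order exactly $k$ and $G_{\bar m}$ to order exactly $j$. Some $i_*\in(\bar m,m)$ has $w_{i_*}<0$ and $G_{i_*}'(0)\ne0$.
\item[(P2)] The $R_i$ are distinct. If $I$ is a nonempty proper cyclic interval of indices and $i\notin I$ is adjacent to $I$, then $\sum_Iw\ne0$ and $2\sum_Iw+w_i\ne0$.
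\item[(P3)] No vertex other than $q_i$ lies on the tangent or on the normal to $C_i$ at $q_i$, or on the circle with diameter $[q_i/2,q_i]$.
\item[(P4)] For distinct $i,n,n'$, the lines $q_iq_n$ and $q_iq_{n'}$ are symmetric about the normal at $q_i$ only if $\{n,n'\}=\{i-1,i+1\}$. No line $l_i$ contains a third vertex.
\end{itemize}
\end{proposition}

The proof is given in the Appendix. Fix an odd $j\ge3$ and define $\beta>j$ by
\begin{equation}\label{beta}
a=\frac{j+1}{\beta-j}.
\end{equation}
If $a$ is rational, choose $j$ so that $\beta$ is an integer, and take $k=\beta$. Near $q_i$ we describe points by their \emph{offset} $\xi$, the polar angle measured from $q_i$. If $a$ is irrational, take $k\ge\beta+1$ and replace $C_{i_*}$ near $q_{i_*}$ by the curve with polar radius $R_{i_*}+|\xi|^{\beta+1}$. This curve is $C^{j+1}$, and $j$ may be as large as we like.

Mirror $0$ is the arc $0\le\xi\le\delta'$ of $C_0$. Mirror $\bar m$ is the arc $-\delta'\le\xi\le0$ of $C_{\bar m}$. We call these two mirrors the \emph{stops}. Every other mirror is the arc $|\xi|\le\delta$ of its curve. Join the ends of each mirror, on its non-reflecting side, by a short circular arc of curvature $\kappa>1$, its \emph{back}. A mirror and its back bound a thin lens or crescent. These are the obstacles, and their two arcs are their \emph{faces}. We choose first $\kappa$, outside a finite set specified below, then $\delta$ small, then $\delta'$ much smaller.

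By \emph{virtual} motion we mean successive reflection in $C_0,C_1,\dots$ near the polygon, ignoring the ends of the mirrors. A line about to hit $C_0$ has the state $\zeta=(\xi,p)$, where $\xi$ is the offset of the collision and $p=L-1$. Let $\cT$ be the virtual map of one full loop, and let $X_i(\zeta)$ be the offset on $C_i$. Thus $X_0=\xi$, and since $i_*>\bar m$,
\begin{equation}\label{width}
X_{\bar m}(\zeta)=\xi+G_{\bar m}(p)=\xi-b_1p^j(1+\cO(p)),\qquad b_1\ne0 .
\end{equation}

\begin{lemma}\label{loop}
Write $\cT\zeta=\zeta+v(\zeta)$ with $v=(v_1,v_2)$. Then $|D^nv(\zeta)|\le C|\zeta|^{\beta-n}$ for $n=0,1,2$. There is $b_2>0$ such that
$$|v_1(\zeta)|=b_2|p|^\beta(1+\cO(p))\qquad\text{for }|\xi|\le p^2 .$$
\end{lemma}

\begin{proof}
In the circular case $v=(G_m(p),0)$, and we use (P1).

In the other case put $\phi(\xi)=|\xi|^{\beta+1}$ and $X=\xi+G_{i_*}(p)$. The collision with the modified mirror has offset $X+\cO(\phi(X))$. The outgoing line is a smooth function of the incoming line and of the values of $\phi$ and $\phi'$ at this offset. When both values are zero it is the circular reflection. This gives the bounds on $D^nv$.

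To leading order, the modification turns the outgoing line about the collision point by a nonzero multiple of $\phi'(X)$. Hence
$$v(\zeta)=(G_m(p),0)+\phi'(X)\bigl(\mathbf b+\cO(|\zeta|)\bigr),\qquad\mathbf b\ne0 .$$
The circular loop has derivative $I$ at $0$. So $\mathbf b$ is the variation of $\zeta$ that would produce this turn in the circular system. It does not move the point on $C_{i_*}$, and is therefore parallel to $(-G_{i_*}'(0),1)$. By (P1) its first component is nonzero, and $X=G_{i_*}'(0)p(1+\cO(p))$ for $|\xi|\le p^2$.
\end{proof}

Suppose that $\eta$ is small, $|\zeta|=\cO(\eta)$ and $|n|=\cO(\eta^{j-\beta})$. Summing the bounds of Lemma \ref{loop} along the orbit gives
\begin{equation}\label{iterates}
\cT^n\zeta=\zeta+\cO(\eta^j),\quad D\cT^n=I+\cO(\eta^{j-1}),\quad D^2\cT^n=\cO(\eta^{j-2}).
\end{equation}

\subsection{Classification of the series}

A \emph{series} is the sequence of all collisions of a trajectory that arrives from infinity. The normals of both faces of obstacle $i$ are within $\cO(\delta)$ of the normal line at $q_i$. By (P3), a flight between two obstacles is therefore uniformly transversal to both. It is not adjacent to a second collision with either of them, and it is not followed by a flight back to the first one. By (P4), three obstacles met in succession are consecutive on the polygon. So for small $\delta$ there are only four types of series:
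\begin{itemize}
\item[(I)] one collision with a convex face;
\item[(II)] $n\ge1$ collisions with one concave mirror;
\item[(III)] two transversal collisions with different obstacles;
\item[(IV)] three or more collisions with consecutive mirrors, following the polygon forwards or backwards at distance $\cO(\delta)$.
\end{itemize}
The same applies to a trajectory followed until it first reaches a corner. A series of type (IV) with at least $m$ collisions is called \emph{long}. We treat forward series. Backward ones are treated in the same way, since Lemma \ref{loop} holds for $\cT^{-1}$ and (P2) is symmetric.

\begin{lemma}\label{long}
Let $\eta$ be the value of $|p|$ at one visit of a long series to mirror $0$. Then, with constants independent of $\delta'$:
\begin{itemize}
\item[(1)] $0<\eta\le C\delta'^{1/j}$, and every visit has $0\le\xi\le C\eta^j$ and $|p|=\eta+\cO(\eta^j)$;
\item[(2)] there are at most $C\eta^{j-\beta}$ visits;
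\item[(3)] the virtual collisions just before and just after the series are on the circles of stops, at offsets within $C\eta^\beta$ of an end of the stop.
\end{itemize}
In particular, the number of collisions is not a multiple of $m$.
\end{lemma}

\begin{proof}
Each visit $\zeta$ to mirror $0$ is followed or preceded by a visit to mirror $\bar m$. By \eqref{width} and Lemma \ref{loop},
$$0\le\xi\le\delta',\qquad-\delta'\le\xi+G_{\bar m}(p)+\cO(|\zeta|^\beta)\le0 .$$
Since $|\zeta|=\cO(\delta)$ and $\beta>j$, this gives $|p|^j\le C\delta'$ and $0\le\xi\le C|p|^j\le p^2$. If $p=0$ then $\zeta=0$. This is the polygon itself, which runs through corners.

Otherwise Lemma \ref{loop} shows that $p$ keeps its sign and that $\xi$ moves monotonically, with steps $|\Delta\xi|\asymp|p|^\beta$ and $|\Delta p|\le C|\Delta\xi|$. The total change of $\xi$, and hence that of $p$, is at most $C\max|p|^j$. This proves (1) and (2).

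The two virtual collisions in (3) have offsets $\cO(\eta)$, which is less than $\delta$ if $\delta'$ is small. They miss their mirrors, so these mirrors are stops. One loop later, respectively earlier, the same stop is hit, and one loop changes the offset by $\cO(\eta^\beta)$. This proves (3). The number of collisions is thus $-1$ modulo $\bar m$.
\end{proof}

The same argument shows that only the polygon stays in the resonator forever.

\subsection{The scattering map}

Let $\psi\in(0,\pi)$ be the angle between a trajectory and a face at a collision. Fix $n_1$ so large that $\sin\psi\le n_1^{-2}$ is impossible in types (III) and (IV). Call an incoming line \emph{singular} if its trajectory reaches a corner, or meets a convex face with $\sin\psi=0$ or $\sin\psi=n^{-2}$, $n\ge n_1$. The singular lines form a closed set.

A series of type (I) with $(n+1)^{-2}<\sin\psi<n^{-2}$, $n\ge n_1$, has \emph{index} $n$. So does a series of type (II) with $n$ collisions. All other series have index $1$.

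Let $(L',\theta')$ be the outgoing line. For an incoming family of slope $s=d\theta/dL$, put
$$J=\frac{d\theta'}{dL},\qquad D=\frac{dL'}{d\theta'} .$$
These are functions of $(L,\theta,s)$. We call a $C^1$ graph $\theta=\theta(L)$ \emph{flat} if $|d\theta/dL|\le s_0$.

\begin{proposition}\label{scatter}
If $s_0$ is small, the following hold for $|s|\le s_0$.
\begin{itemize}
\item[(1)] On a series of index $n$ we have $|J|\asymp n^2$ and $|D|\le C$.
\item[(2)] Put $\Omega=|dL|+|d\theta|+|d\theta'|+|ds|$. Then $|dD|\le C\Omega$. Also $|d\ln|J||\le C\Omega$, with an additional term $Cn^2|d\psi|$ in type (I).
\item[(3)] The singular set lies on curves with $|dL/d\theta|\le C$. It cuts a flat curve into at most $m+1$ pieces that miss the resonator and at most $C$ pieces of each index.
\end{itemize}
\end{proposition}

\begin{proof}
We first prove (1) and (2), type by type.

\emph{Type (I).} Let the face have curvature $\cK$. Let $u,u'$ be the coordinates of the collision point on the two lines. The normal has angle $\omega=(\theta+\theta')/2$, and $\psi=(\theta-\theta')/2$. We have
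$$dL=\cK^{-1}\sin\psi\,d\omega+u\,d\theta,\qquad dL'=-\cK^{-1}\sin\psi\,d\omega+u'\,d\theta' .$$
Hence $J=-s+2\cK(1-su)/\sin\psi$ and $D=u'-(1-su)/J$. Both claims follow.

\emph{Type (II).} By symmetry assume $\psi\le\pi/2$. Successive intersections with the circle are $2\psi$ apart. Of these, $n$ lie on the mirror, while the preceding and the following one do not. So $n\sin\psi\asymp1$. By \eqref{twist}, $J=s-2n/(R_i\sin\psi)$ and $D=1/J$. Since $2n\,d\psi=d\theta'-d\theta$, both claims follow.

In the other two types the map $(L,\theta)\mapsto(L',\theta')$ has uniformly bounded first and second derivatives. For long series this follows from \eqref{iterates} and Lemma \ref{long}. So we only need $|J|\ge c$ at $s=0$.

\emph{Type (III).} By continuity it is enough to consider the limit $\delta=0$, where the flight joins two vertices $q_i,q_n$. For two mirrors, $J=2\alpha_i'(L)+2\alpha_n'(L)\ne0$, because $R_i\ne R_n$. In general, $J=0$ means that the signed focal lengths $\pm\sin\psi/(2\cK)$ of the two reflections add up to $|q_i-q_n|$. If a back is involved, this holds for at most one $\kappa$. We exclude these finitely many values.

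\emph{Type (IV).} On the polygon $J=-2\sum w_i$, the sum being over all collisions, and full loops contribute zero. The number of collisions is not a multiple of $m$, so the sum is one of the finitely many nonzero numbers in (P2). The actual $J$ differs from this value by $\cO(\delta)$. For long series we again use \eqref{iterates}.

\smallskip
We turn to (3). The lines meeting one obstacle lie between two Lipschitz graphs $L=L(\theta)$, so they form an interval on a flat curve $\Gamma$. This gives the bound $m+1$. We sort the singular lines by their first singular event.

If it occurs at the first contact with an obstacle, the line passes through a corner or has a prescribed $\psi$ on a convex face. Each such condition defines a graph $L=L(\theta)$ of bounded slope.

Suppose $n$ collisions with a concave mirror are followed by a corner of that mirror. Then $\theta+(2n+1)\arccos(L/R_i)$ is prescribed and $(n-1)\sin\psi\le C$. This gives $\cO(1)$ such graphs for each $n$. They bound only pieces of index $n+\cO(1)$.

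Suppose one collision with obstacle $i$ is followed by a corner of another obstacle. A parallel beam diverges after reflection in a convex face. After reflection in a concave mirror at $q_i$, it is focused on the circle with diameter $[q_i/2,q_i]$. By (P3) it is not focused near the corner, and again we get a graph of bounded slope.

In all other cases the trajectory follows the polygon through a set $I$ of collisions and then reaches an end of the next mirror $i$. Along $\Gamma$, the offset on that mirror has derivative
\begin{equation}\label{offset}
s-2\sum_Iw-w_i+\cO(\delta)
\end{equation}
with respect to $L$. Full loops may be dropped from $I$, so this is bounded and bounded away from zero by (P2). Once more the singular curves are graphs of bounded slope.

Each of these graphs meets $\Gamma$ at most once. It remains to bound the number of points of $\Gamma$ whose first singular event comes after $m$ or more collisions. Lemma \ref{long} applies to such a trajectory up to that event. Its incoming line crosses the circle $C_i$ of a stop within $C\eta^\beta$ of an end, where $\eta\asymp|L-1|$. Fix this end.

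The offset of the crossing has derivative close to $w_i\ne0$ along $\Gamma$. So two such points with $\eta_1\ge\eta_2$ are $\cO(\eta_1^\beta)$ apart, and hence $\eta_1\asymp\eta_2$. All of them therefore lie in one interval $\Gamma'$ of length $\cO(\eta^\beta)$.

On $\Gamma'$ let $\zeta$ be the first virtual state at $C_0$. A singular point solves an equation $X_{i'}(\cT^n\zeta)=\xi_*$, where $\xi_*$ is an end of a stop $i'$ and $n=\cO(\eta^{j-\beta})$. For each such $n$, the left side is monotone on $\Gamma'$ and varies by $\cO(\eta^\beta)$, by \eqref{offset}. As $n$ grows, it moves monotonically with steps $\asymp\eta^\beta$, by \eqref{width}, \eqref{iterates} and Lemma \ref{loop}. So only $\cO(1)$ values of $n$ give a solution, and each gives at most one.
\end{proof}

\section{Hyperbolicity of $(F,M)$}

We return to the torus. Let $\cK$ be the curvature of a disc, and let $\tau_{\min}>0.15$ be the least distance between discs. We use the adapted norm $\cK|dr|+|d\varphi|$ of \cite[Section 5.10]{CM}. On an increasing curve it measures the rotation $|d\theta|$ of the outgoing ray. We write $|A|$ for the length of a subset $A$ of a curve. The unstable cone is
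$$\cK\le d\varphi/dr\le\cK+\tau_{\min}^{-1},$$
and the stable cone is its mirror image.

Divide $M$ into the usual homogeneity strips by the lines $|\varphi|=\pi/2-n^{-2}$, $n\ge k_0$. Let $\cS'$ consist of the points whose ray is singular for a resonator or whose next disc collision is grazing or on one of these lines. Let $\cS$ be the union of $\cS'$, these lines and $\partial M$. Then $\cS$ is closed, and $F$ is a $C^2$ diffeomorphism off $\cS$.

Write the slope of a vector as $d\varphi/dr=\cK+\cos\varphi/\lambda$, where $\lambda$ is the radius of curvature of the arriving wave front. The departing front has radius
$$\lambda^+=\Bigl(\frac{2\cK}{\cos\varphi}+\frac1\lambda\Bigr)^{-1},$$
which lies in $[0,1/\cK]$ for every increasing vector. The subscript $1$ will refer to the image under $F$, and $\Lambda$ is the expansion factor. For a free flight,
\begin{equation}\label{free}
\lambda_1=h+\lambda^+,\qquad\Lambda=1+\frac{2\cK_1\lambda_1}{\cos\varphi_1}\ge\Lambda_0:=1.75 .
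\end{equation}

Now let the ray hit a resonator. We use the coordinates of Section 3, so that a line passes the centre at signed distance $\eps L$. Let $u<-m$ be the unscaled coordinate of the starting point on the incoming line. Let $u_1>m$ be that of the end point on the outgoing line. Then
\begin{equation}\label{through}
s=\frac\eps{u-\lambda^+},\qquad\lambda_1=u_1-\eps D,\qquad
\Lambda=\frac{|u-\lambda^+|}\eps\,|J|\Bigl(1+\frac{2\cK_1\lambda_1}{\cos\varphi_1}\Bigr).
\end{equation}
For small $\eps$, every increasing curve thus reaches the resonator as a flat curve, and Proposition \ref{scatter} applies. Hence $DF$ maps increasing vectors into the unstable cone and expands them by at least $\Lambda_0$. Reversibility gives the corresponding facts for stable cones. By Proposition \ref{scatter}(3) and reversibility, the curves of $\cS'$ are stable curves.

Regard $\lambda_1$ as a function of $x\in M\setminus\cS$ and $\lambda\ge\tau_{\min}$. Then
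\begin{equation}\label{recursion}
|d\lambda_1|\le\Lambda_0^{-2}|d\lambda|+C(|dx|+|dx_1|).
\end{equation}
For a free flight this follows from \eqref{free} and \eqref{action}. Otherwise it follows from \eqref{through} and Proposition \ref{scatter}(2), because $\eps|dL|\le C|dx|$ and $|ds|\le C\eps(|dx|+|d\lambda|)$.

Call a curve in one homogeneity strip \emph{admissible} if $\tau_{\min}\le\lambda\le B$ and $|d\lambda|\le B|dx|$ along it, where $B$ is a large constant.

\begin{lemma}\label{regular}
The following hold uniformly for small $\eps$.
\begin{itemize}
\item[(1)] Admissible curves have bounded curvature. Unstable manifolds, and the components of images of admissible curves, are admissible.
\item[(2)] If $W$ is admissible and disjoint from $\cS$, then $\ln\Lambda$ varies on $W$ by at most $C|FW|^{1/3}$.
\item[(3)] The stable holonomy between admissible curves is absolutely continuous. Its Jacobian is $\prod_{n\ge0}\Lambda(F^nx)/\Lambda(F^nx')$. The logarithm of the product over $n\ge N$ is $\cO(\vartheta^N)$ for all $N\ge0$.
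\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{recursion}, since $|dx|\le|dx_1|$ on unstable curves.

For (2), the factor $1+2\cK_1\lambda_1/\cos\varphi_1$ is controlled by the homogeneity strips, as for $F_0$. The logarithm of $|u-\lambda^+|$ is Lipschitz on $W$. Along $W$ we have $\Omega+|d\psi|\le C|d\theta'|\le C|dx_1|$ in type (I), and the same bound on $\Omega$ in the other types. In type (I) with index $n$, the angle $\psi$ ranges over an interval of length $\cO(n^{-3})$. So $n^2|\Delta\psi|\le C|\Delta\psi|^{1/3}$, and Proposition \ref{scatter}(2) controls $\ln|J|$.

For (3), let $x,x'$ lie on one stable manifold, and let $\Lambda^s$ be the contraction factor along it. Let $\Xi$ be the $\mu$-area of the parallelogram spanned by the unit stable vector and the unit tangent of the admissible curve or of its image. Invariance of $\mu$ gives $\Lambda\Lambda^s=\Xi/\Xi\circ F$.

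By the time reversal of (2), the ratios $\Lambda^s(F^nx)/\Lambda^s(F^nx')$ tend to $1$ exponentially. The same is true of the ratios of $\Xi$. Indeed, the cones are uniformly transversal, $\ln\cos\varphi$ is H\"older in each strip, and stable manifolds have bounded curvature. The two unstable slopes approach each other exponentially by \eqref{recursion}. This proves the estimate on the product. The standard argument \cite[Section 5.8]{CM}, which uses only these bounds, identifies it with the Jacobian.
\end{proof}

\section{Distribution of the return time function}

Here $\eps$ is fixed, and $T$ is the length of the scaled polygon.

\begin{proposition}\label{tail}
There is $c_Q>0$ such that $t^a\nu(E_t)\to c_Q$. For continuous $f,g$ with zero mean,
$$\int_{E_t}f\cdot g\circ\Phi^t\,d\nu=c_Q\,t^{-a}\bigl(P_{f,g}(t)+o(1)\bigr).$$
Moreover $\mu(h>t)\le Ct^{-1-a}$.
\end{proposition}

\begin{proof}
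Let $B_n$ be the set of states at mirror $0$ from which the particle completes $n$ forward loops. By the proof of Lemma \ref{long}, the variables
$$\hat p=n^{1/(\beta-j)}p,\qquad\hat\xi=n^{j/(\beta-j)}\xi$$
are bounded on $B_n$. For large $n$, a state with bounded $(\hat\xi,\hat p)$ is in $B_n$ exactly when $X_0\ge0$ and $X_{\bar m}\le0$ throughout $n$ virtual loops. No other obstacle is in the way, by (P4).

During these loops $\hat p$ changes by $o(1)$, and $\hat\xi$ moves monotonically by $b_2|\hat p|^\beta+o(1)$. By \eqref{width}, $\hat\xi$ has to stay in $[0,b_1\hat p^j+o(1)]$. With \eqref{beta} we get
$$\lim_{n\to\infty}n^a\operatorname{area}(B_n)=\int_{\mathbb R}\bigl(b_1\hat p^j-b_2|\hat p|^\beta\bigr)_+\,d\hat p=:I_0 .$$
Here $0<I_0<\infty$, because $j$ is odd and $\beta>j$.

By \eqref{action} and Lemma \ref{loop}, the duration of a loop has differential $\cO(|\zeta|^{\beta-1})$. So it equals $T+\cO(|\zeta|^\beta)$. Over $n$ loops starting in $B_n$, these errors add up to $\cO(|p|^j)=o(1)$. The particle therefore stays within $o(1)$ of the periodic motion, at equal times, during all $n$ loops.

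Let $E_t'\subset E_t$ consist of the points that are inside one long series throughout $[0,t]$. In $Q$, Liouville measure is $\eps\,d\xi\,dp\,du/(2\pi\operatorname{area}Q)$, where $u$ is the time since the last visit to mirror $0$. The forward part of $E_t'$ corresponds to $B_n$ with $n=t/T+\cO(1)$, up to a time shift by one loop. The backward part has the same measure by reversibility. Hence
$$t^a\nu(E_t')\to c_Q=\frac{\eps\,T^{1+a}I_0}{\pi\operatorname{area}Q}.$$
On $E_t'$ the phase $u$ is asymptotically uniform. The pair $(x,\Phi^tx)$ is within $o(1)$ of $(\gamma^\pm(u),\gamma^\pm(u+t))$, except for a vanishing fraction of phases at which one of the two points is near a collision. This gives the integral formula over $E_t'$.

An excursion from $M$ spends a bounded time outside a long series. So $\Phi^CE_t\subset E'_{t-2C}$, and $\nu(E_t\setminus E_t')=o(t^{-a})$. The last claim follows from $\mu(h)\nu(E_t)=\int_t^\infty\mu(h>s)\,ds$ and monotonicity.
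\end{proof}

This is (F1).

\section{Exponential tails for the reduced system}

For an increasing curve $W$, let $W_i$ be the components of $W\setminus\cS'$, and let $\Lambda_i$ be the least expansion on $W_i$.

\begin{lemma}[One-step expansion]\label{onestep}
There are $k_0$ and $\rho_0$ such that the following hold for all small $\eps$.
\begin{itemize}
\item[(1)] $\sum_i\Lambda_i^{-1}\le0.8$ for admissible $W$ with $|W|\le\rho_0$.
\item[(2)] $\sum_i\Lambda_i^{-2/3}\le C$ for increasing $C^1$ curves $W$ with $|W|\le1$.
\item[(3)] The $\rho$-neighbourhood of $\cS$ meets any admissible curve in a set of length at most $C\rho^{1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first the pieces that hit a resonator. By Proposition \ref{scatter} there are $\cO(1)$ of each index $n$ before the next disc is reached. Each leaves as a divergent front of bounded angular size. The discs cut it into $\cO(1)$ parts for each strip number $n'$, where we give the central strip the number $1$. By \eqref{through}, such a part is expanded by at least $c\eps^{-1}n^2n'^2$. These pieces contribute $\cO(\eps)$ to (1) and $\cO(\eps^{2/3})$ to (2).

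On the other pieces $F=F_0$. For $F_0$ there are $\cO(1)$ components for each $n'$, with expansion at least $cn'^2$. The shadows of the obstacles add boundedly many cuts. This proves (2).

For $F_0$ the sum in (1) is at most $\Lambda_0^{-1}+\cO(1/k_0)<0.6$ if $k_0$ is large and $\rho_0$ is small \cite[Lemma 5.56]{CM}. The shadows create at most $m$ extra pieces. These belong to flights across the cleared ball, of length at least $2m$. By \eqref{free} each is expanded by at least $10m$. The total is at most $0.6+0.1+\cO(\eps)$, which proves (1).

Unstable curves have bounded length, so (2) gives $\sum|W_i|^{2/3}\le C$. Suppose that $N$ points of an admissible curve are within $\rho$ of $\cS'$ and at least $C_1\rho$ apart. If $C_1$ is large, the nearby points of $\cS'$ lie on an increasing curve of bounded length and are at least $\rho$ apart. Applying the last bound to that curve gives $(N-1)\rho^{2/3}\le C$. This proves (3) for $\cS'$. The horizontal lines of $\cS$ contribute $\cO(\rho^{2/3})$.
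\end{proof}

Lemmas \ref{regular} and \ref{onestep}(1) imply the growth lemma; see \cite[Sections 5.9--5.10]{CM}. For admissible $W$,
\begin{equation}\label{growth}
\sum_V\frac{|F^{-n}V|}{|V|}\le C(\vartheta^n+|W|),
\end{equation}
where $V$ runs over the components of $F^nW$. The constants depend only on those of the two lemmas, so they are independent of $\eps$. The same bound holds for $F_0$. Together with bounded distortion it gives, for Borel sets $A\subset M$,
\begin{equation}\label{hit}
|W\cap F^{-n}A|\le C\sup\{|V\cap A|:V\text{ admissible}\}.
\end{equation}

If $\operatorname{dist}(F^ix,\cS)\ge C\rho\Lambda_0^{-i}$ for all $i\ge0$, the stable manifold of $x$ extends a distance $\rho$ on both sides. To see this, pull back short stable curves through $F^ix$ and pass to the limit. So Lemma \ref{onestep}(3) and \eqref{hit} give
\begin{equation}\label{stable}
|\{x\in W:\text{ the stable manifold of }F^nx\text{ ends within }\rho\text{ of }F^nx\}|\le C\rho^{1/3}.
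\end{equation}

To prove mixing we compare $F$ with $F_0$ and treat the resonator as a small hole, in the spirit of \cite{DWY}.

\begin{lemma}\label{mixing}
For small $\eps$, the system $(F,\mu)$ is mixing.
\end{lemma}

\begin{proof}
We use the Hopf argument for mixing \cite{Ba,Co}: for $f\in L^2(\mu)$, every weak limit point of $f\circ F^n$ is constant mod $0$ on stable sets and on unstable sets. Such a limit is almost everywhere constant on almost every unstable manifold. So it suffices to show that any two admissible curves $W,W'$ have images, at a common time, that are joined by a positive measure set of stable manifolds.

By \eqref{growth} there is $\rho_1$, independent of $\eps$, such that all sufficiently late images of $W$ and $W'$ have components longer than $\rho_1$. So assume $|W|,|W'|\ge\rho_1$, and give both curves normalized length.

By \eqref{growth} and \eqref{stable}, we can fix $\rho_2$ so that for every $n$ and on either curve each of the following events has probability at most $0.1$:
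\begin{itemize}
\item[(a)] $F_0^nx$ is within $\rho_2$ of an end of its component;
\item[(b)] the $F$-stable manifold of $F^nx$ ends within $\rho_2$ of $F^nx$.
\end{itemize}
Partition $M$ into rectangular cells so small that a stable and an unstable curve must cross if they extend a distance $\rho_2$ on both sides of points in one cell.

Long admissible curves equidistribute uniformly under $F_0$ \cite[Theorem 7.31]{CM}. So there is $n$, independent of $\eps,W,W'$, for which the distributions of $F_0^nW$ and $F_0^nW'$ over the cells differ by at most $0.1$ in total variation. Rays that hit a resonator occupy length $\cO(\eps)$ on any admissible curve. By \eqref{hit} for $F_0$, we have $F^n=F_0^n$ on both curves outside a set of probability $\cO(n\eps)$.

Call a cell good if it contains $F_0^nx'$ for some $x'\in W'$ not satisfying (a). Good cells carry at least $0.9$ of $F_0^nW'$, hence at least $0.8$ of $F_0^nW$. So for small $\eps$, at least half of the points $x\in W$ satisfy neither (a) nor (b) and have $F^nx=F_0^nx$ in a good cell. The stable manifold of such an $F^nx$ crosses a component of $F_0^nW'$ longer than $\rho_2$.

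The map $F_0$ is H\"older on unstable curves. So components of $F_0^nW$ or $F_0^nW'$ longer than $\rho_2$ have preimages of length at least $c(n)$, and there are at most $C(n)$ of them. Hence some pair $V,V'$ of them is joined by stable manifolds through a subset of $V\cap F^nW$ of length at least $c(n)$. By Lemma \ref{regular}(3), these manifolds cover a length at least $c(n)$ of $V'$, uniformly in $\eps$. But $|V'\setminus F^nW'|\le C(n)\eps$ by bounded distortion. For small $\eps$ a positive measure set of them therefore joins $F^nW$ to $F^nW'$.
\end{proof}

We now fix $\eps$. We use the following result of Young \cite{Y98} and Chernov \cite{C99}, in the form given in \cite[Theorem 5 and Lemma 8]{CZ05}.

\begin{quote}
Let a surface map be a $C^2$ diffeomorphism off a closed null set, uniformly hyperbolic with continuous and uniformly transversal cones, and mixing for an SRB measure. Assume that unstable manifolds have bounded curvature and distortion, and that stable holonomies have bounded Jacobians. Assume that the $\rho$-neighbourhood of the singular set has length at most $C\rho^c$ on each unstable manifold, and that $\sup\sum_i\Lambda_i^{-1}<1$ over all short unstable manifolds. Then there is a hyperbolic horseshoe whose Markov return time has an exponential tail.
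\end{quote}

Section 4 and Lemmas \ref{onestep} and \ref{mixing} verify these hypotheses. This proves (F2).

We need the usual symbolic form of the tower. There are a countable full shift $\sigma$ on sequences $\omega=(\omega_i)_{i\in\ZZ}$, an invariant probability $\PP$, a function $\tau=\tau(\omega_0)\in\mathbb N$, and a map $\pi$ into $M$ with $\pi\sigma=F^\tau\pi$. Write $\omega=(y,z)$, with past $y=(\omega_i)_{i<0}$ and future $z=(\omega_i)_{i\ge0}$. Let $\PP^-$ and $\PP^+$ be their laws. Call a function \emph{regular} if its values differ by at most $C\vartheta^n$ on sequences that agree for $-n\le i<n$, $n\ge1$. Then:
\begin{itemize}
\item[(Y1)] $\PP(\tau>n)\le C\vartheta^n$ and $\mu=(\EE\tau)^{-1}\sum_{n\ge0}(F^n\pi)_*(\PP|_{\tau>n})$.
\item[(Y2)] $\pi(y,z)=W^u(y)\cap W^s(z)$, where these unstable and stable manifolds cross one small rectangle.
\item[(Y3)] $d\PP=e^\Psi\,d\PP^-d\PP^+$, with $\Psi$ bounded and regular.
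\end{itemize}
Here $\PP$ is the natural extension of the invariant measure of the expanding quotient map \cite[Section 3]{Y98}. Its logarithmic Jacobian is regular by Lemma \ref{regular}. The conditional laws of the past, given two futures, differ by the infinite product of the ratios of these Jacobians. This gives (Y3).

\section{Proof of the main theorem}

\subsection{Long excursions are isolated}

The next estimate plays the role of the bounds on transitions between cells in \cite{SV,CZ08,Z}.

\begin{lemma}\label{isolated}
For all $i,N\ge1$ we have $\mu(h>N,\ h\circ F^i>N)\le CN^{-3(1+a)/2}$. If $n=\cO(\ln^4t)$, the phase points that make between $1$ and $n$ visits to $M$ during $[0,t]$ have measure $o(t^{-a})$.
\end{lemma}

\begin{proof}
Let $N$ be large and put $\rho=N^{-\beta/(\beta-j)}$. An excursion longer than $N$ contains a long series with $\eta^\beta\le C\rho$. By Lemma \ref{long}(3), its incoming and outgoing lines cross the circle of a stop at offset $\cO(\rho)$. This offset has derivative bounded away from zero on flat curves. So $|V\cap\{h>N\}|\le C\rho$ for every admissible $V$.

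The outgoing lines with a given offset form a pencil. By our choice of rotation it lands transversally on a disc, along an admissible curve. Thus $F\{h>N\}$ is covered by finitely many smooth families of admissible curves of transversal width $\cO(\rho)$. By \eqref{hit} the measure in question is at most $C\rho^2$. The first claim follows, since $1+a=(\beta+1)/(\beta-j)$ and $\beta\ge3$.

For the second claim take $N=t^{3/4}$. Under $\nu$, visits to a set $A\subset M$ occur at the mean rate $\mu(A)/\mu(h)$. Suppose two of the excursions meeting $[0,t]$ are longer than $N$. Then the first ends in $[0,t]$. This has measure at most $CtnN^{-3(1+a)/2}=o(t^{-a})$.

Otherwise one excursion covers $[nN,t-nN]$. It has an end in $[0,t]$, hence within $nN$ of $0$ or $t$. This has measure at most $CnN\mu(h>t/2)=o(t^{-a})$.
\end{proof}

\subsection{The roof function}

Let $H(\omega)=\sum_{i<\tau}h(F^i\pi\omega)$. By (Y1), the billiard flow is a factor of the suspension of $\sigma$ under $H$.

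\begin{lemma}\label{roof}
(1) Let $F^n$ be smooth on a segment $W$ of a stable or unstable manifold. Particles leaving $W$ at time $0$ stay within $C(|W|+|F^nW|)$ of each other until their $n$-th return. Their return times differ by at most the same amount.

(2) $H$ is regular, and $\PP(H>x)\le C(\ln x/x)^{1+a}$ for $x\ge2$.

(3) Let $y,y',z,z'$ be independent, with laws $\PP^-,\PP^-,\PP^+,\PP^+$. Then
$$A=\sum_{n\in\ZZ}\bigl[H\sigma^n(y,z)-H\sigma^n(y',z)-H\sigma^n(y,z')+H\sigma^n(y',z')\bigr]$$
has an absolutely continuous law.
\end{lemma}

\begin{proof}
(1) The claim about times is \eqref{action}. Differentiate the position at a fixed time along $W$. The component along the velocity is constant in time and has size $|\sin\varphi\,dr|$. The transversal component is bounded by the variation of the line on which the particle moves.

Within one excursion, that variation is at most $C$ times the variation of the first and last lines. Indeed, in type (II) $dL$ is constant and $d\theta$ is linear in the number of collisions. In types (III) and (IV) all intermediate derivatives are bounded. Finally, $|F^iW|$ is monotone in $i$.

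(2) Regularity follows from (1) and (Y2), by passing from $(y,z)$ to $(y',z')$ through $(y,z')$. By (Y1), $\PP(H>x)\le\PP(\tau>n)+C\mu(h>x/n)$. Take $n=\lceil C\ln x\rceil$ and use Proposition \ref{tail}.

(3) Sum \eqref{action} along stable manifolds for $n\ge0$ and along unstable manifolds for $n<0$. This shows that $A$ is the integral of $\sin\varphi\,dr$ around the quadrilateral bounded by the four manifolds. So $|A|$ is a constant times its $\mu$-measure. This is the familiar identity for the temporal distance of a contact flow; see \cite{L04,C07}.

Let $[y,y']$ be the set of pasts whose manifolds lie weakly between $W^u(y)$ and $W^u(y')$. Define $[z,z']$ likewise. By (Y1) and (Y3),
$$|A(y,y',z_1,z')-A(y,y',z_2,z')|=|A(y,y',z_1,z_2)|\ge c\,\PP^-[y,y']\,\PP^+[z_1,z_2].$$
Almost surely $\PP^-[y,y']>0$. Given $y,y',z'$, the probability that $A$ falls in an interval $I$ is then at most $C|I|/\PP^-[y,y']$.
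\end{proof}

By Sinai's construction there is a bounded regular $\chi$ such that $\tilde H=H+\chi\sigma-\chi$ depends only on $(\omega_i)_{i\le0}$. Explicitly, $\chi(y,z)=\sum_{n\ge1}[H\sigma^{-n}(y,z_*)-H\sigma^{-n}(y,z)]$ for a fixed future $z_*$. After grouping the symbols into words of a fixed length, we may assume $\tilde H\ge1$. These changes preserve (Y1)--(Y3) and Lemma \ref{roof}(2), and they do not change $A$. Put
$$\Pi\omega=\Phi^{\chi(\omega)}\pi\omega,\qquad S_n=\sum_{i<n}\tilde H\sigma^i,\qquad\text{so that}\quad\Pi\sigma^n=\Phi^{S_n}\Pi .$$

Let $\PP_y=e^{\Psi(y,\cdot)}\PP^+$ be the law of the future given the past $y$. All these laws are uniformly comparable. If the last $n$ symbols of $y$ and $y'$ agree, then $d\PP_y/d\PP_{y'}=1+\cO(\vartheta^n)$. We think of symbols as being drawn one at a time. The successive pasts $y_n$ form a Markov chain, and $S_n$ is its clock.

\subsection{Coupling}

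Let $t$ be large. Put $\ell=\lceil\ln^2t\rceil$ and $n_0=(3\ell^3+1)\ell$. A quantity is \emph{negligible} if it is $\cO(\vartheta^\ell)$ for some $\vartheta<1$. It remains so after multiplication by a power of $t$.

\begin{lemma}\label{attempt}
For each $d_0$ there is $c>0$ with the following property. For large $t$, all $y,y'$ and all $|d|\le d_0$, the laws of the next $n_0$ symbols under $\PP_y$ and $\PP_{y'}$ have a coupling in which, with probability at least $c$, the last $\ell$ symbols agree and $S_{n_0}-S'_{n_0}-d$ is negligible.
\end{lemma}

\begin{proof}
Since $\PP_{y'}\ge c\PP_y$, it is enough to achieve this with probability $1/2$ when both words have law $\PP_y$. The second clock is still computed with the past $y'$. Fix $\vartheta$ that works in all the regularity bounds.

Divide the word into $\ell^3+1$ \emph{separators} of length $\ell$, alternating with $\ell^3$ \emph{blocks} of length $2\ell$. Give both words the same separators and condition on them. Replacing $y'$ by $y$ changes the second clock by a bounded constant, up to $\cO(\vartheta^\ell)$. So we may take $y'=y$, at the cost of enlarging $d_0$.

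By (Y3) the blocks are conditionally independent, up to a negligible error in total variation. The law of each block is comparable to the product of the $\PP$-laws of its two halves. Let $Y_i$ be the sum of $\tilde H$ over the $i$-th block and the following separator, with everything before the preceding separator replaced by a fixed sequence. It is a function of the $i$-th block alone. By regularity $S_{n_0}=\mathrm{const}+\sum_iY_i$, up to a negligible error. Also $\EE|Y_i-a_i|\le C\ell$ for suitable constants $a_i$.

Take two independent copies of each half of the block, with their $\PP$-laws. Let $\Delta$ be the alternating sum of the four resulting values of $Y_i$. Regard first halves as ends of pasts and second halves as beginnings of futures. Then $\Delta=A+\cO(\vartheta^\ell)$.

Let $\phi_i$ be the characteristic function of $Y_i$. The number $|1-e^{\mathrm ib\Delta}|$ is at most the sum of the four values of $|e^{\mathrm ibY_i}-\phi_i(b)|$. Therefore
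$$1-|\phi_i(b)|^2=\EE|e^{\mathrm ibY_i}-\phi_i(b)|^2\ge c\,\EE|1-e^{\mathrm ib\Delta}|^2 .$$
By Lemma \ref{roof}(3) and the Riemann--Lebesgue lemma, $\EE|1-e^{\mathrm ibA}|^2\ge c\min(b^2,1)$. It follows that
$$|\phi_i(b)|\le e^{-c\min(b^2,1)}\qquad\text{for }|b|\le\vartheta^{-\ell/2}.$$

Add to $\sum Y_i$ an independent centred Gaussian variable with standard deviation $\vartheta^{\ell/4}$, and let $\mathfrak p$ be the density of the result. The Gaussian factor controls the range $|b|>\vartheta^{-\ell/2}$. So Plancherel's formula gives $\|\mathfrak p'\|_2\le C\ell^{-9/4}$. By Markov's inequality, all but $\cO(\ell^{-1/4})$ of the mass lies in an interval of length $\ell^{17/4}$. The Cauchy--Schwarz inequality now gives
$$\|\mathfrak p-\mathfrak p(\cdot-d)\|_1\le C\ell^{-1/4}+C\ell^{17/8}\ell^{-9/4}\to0 .$$
Couple the two noisy sums so that they differ by exactly $d$ with probability $1-o(1)$, and then draw the blocks conditionally on the sums. The Gaussian terms are below $\vartheta^{\ell/8}$ with probability $1-o(1)$. The last separator is common to both words.
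\end{proof}

Let $f,g$ be H\"older with zero mean. By mollifying and cutting off, we change each of them by $\cO(t^{-1-a})$ in $L^1$ so that it has zero mean, is $t^C$-Lipschitz, and is constant within distance $t^{-C}$ of $\partial Q$. The new functions are bounded uniformly in $t$. It is enough to prove (F3) for them. They have the following property.
\begin{itemize}
\item[$(*)$] If two particles stay at negligible distance for a unit time, the values of $f$, and of $g$, at their initial states differ negligibly.
\end{itemize}
Indeed, either both start in the boundary layer, or both move freely for a time $t^{-C}/2$. In the second case their velocities differ negligibly.

Put $V(y,s)=\int g(\Phi^s\Pi(y,z))\,d\PP_y(z)$ for $s\in\mathbb R$. Then $V(y_n,s-S_n)$ is a bounded martingale under $\PP_y$. The next proof adapts the classical coupling of renewal processes \cite{Li}.

\begin{lemma}\label{memory}
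For all $y,y'$ and $1\le s'\le s\le t$,
\begin{align}
|V(y,s)-V(y',s')|&\le\ell^C(1+s-s')\,s'^{-1-a},\label{V1}\\
|V(y,s)|&\le\ell^Cs^{-a}.\label{V2}
\end{align}
\end{lemma}

\begin{proof}
Run two chains, with remaining times $s-S_n$ and $s'-S'_{n'}$. The \emph{lag} is the absolute difference of these times.

In a \emph{catch-up}, the chain with more remaining time draws symbols until this is no longer so. From lag $d$ this takes at most $d+1$ symbols. The new lag is at most the last increment of the clock. So its mean is at most
$$x+(d+1)\sup_y\EE_y[\tilde H;\tilde H>x]\le d/2+C,$$
if $x$ is a large constant.

A \emph{cycle} consists of $\ell$ catch-ups, followed by the coupling of Lemma \ref{attempt} if the lag is then at most $d_0$. Choose $d_0$ large. By Markov's inequality, a cycle that starts with lag at most $2^\ell$ ends in a successful coupling with probability at least $c$. Run $\ell$ cycles, stopping at the first success.

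Every cycle after the first starts with mean lag $\cO(n_0)$. So the probability of no success is negligible. The expected total number of symbols drawn is at most $C(s-s'+\ell n_0)$.

Put $N=s'/(\ell(\ell+n_0))$. We may assume $N\ge2$, as otherwise \eqref{V1} is trivial. Each symbol drawn has conditional probability at most $C(\ln N/N)^{1+a}$ of advancing its clock by more than $N$. So the probability that this ever happens is bounded by the right side of \eqref{V1}.

If it never happens, the smaller remaining time drops by at most $N$ in each catch-up and by at most $n_0N$ in each coupling. Both remaining times then stay nonnegative. On success they differ negligibly, and the last $\ell$ symbols agree. With any common future, the two final pasts give points at negligible distance on one stable manifold. By Lemma \ref{roof}(1), $(*)$ and (Y3), the two final values of $V$ differ negligibly. Optional stopping gives \eqref{V1}.

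For \eqref{V2}, use the stationary suspension, with points $(\omega,u)$, $0\le u<\tilde H(\omega)$. Put $U_1=\tilde H-u$. Then $\EE\,V(y_1,s-U_1)=\nu(g)=0$, and $\Pr(U_1>x)\le\ell^Cx^{-a}$ for $x\le t$. By \eqref{V1},
$$|V(y,s)|\le\ell^Cs^{-1-a}\,\EE[1+U_1;U_1\le s/2]+C\Pr(U_1>s/2)\le\ell^Cs^{-a}.$$
\end{proof}

\subsection{End of the proof}

On the stationary suspension let $U=S_\ell-u$. Its density at $x\le t$ is at most
$$\PP(S_\ell\ge x)\le\ell\,\PP(\tilde H\ge x/\ell)\le\ell^C(1+x)^{-1-a}.$$
Likewise $\Pr(U>t/2)\le\ell^Ct^{-a}$.

By Lemma \ref{roof}(1) and $(*)$, the value $f(\Phi^u\Pi\omega)$ is determined by $u$ and $(\omega_i)_{i<\ell}$, up to a negligible error. Conditioning on these data gives, up to such an error,
\begin{equation}\label{split}
\cC_t(f,g)=\EE[f\cdot g\circ\Phi^t;U>t]+\EE[f\,V(y_\ell,t-U);U\le t].
\end{equation}

We claim that the second term is at most $\ell^C(t^{-2a}+t^{-1-a})$ in absolute value. By \eqref{V2}, the part with $t/2<U\le t$ is at most
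$$\ell^Ct^{-1-a}\int_0^t(1+s)^{-a}\,ds .$$
On $\{U\le t/2\}$ replace $V(y_\ell,t-U)$ by $V(y_*,t)$, for a fixed past $y_*$. By \eqref{V1} the error is at most $\ell^Ct^{-1-a}\,\EE[1+U;U\le t/2]$. Since $f$ has zero mean, what remains is
$$V(y_*,t)\,\EE[f;U\le t/2]=-V(y_*,t)\,\EE[f;U>t/2]=\cO(\ell^Ct^{-2a}).$$
This proves the claim.

It remains to compare $\{U>t\}$ with $E_t$. Recall that $\tilde H\ge1$ and that $\chi$ is bounded. If $U\le t$, the visit to $M$ at $\pi\sigma^{\lfloor\ell/2\rfloor}\omega$ takes place during $[0,t]$. So $E_t\subset\{U>t\}$.

If $U>t$, all visits during $[0,t]$ belong to symbols $\omega_i$ with $-C\le i\le\ell+C$. Outside a negligible event, each of these symbols has $\tau\le\ell$. This follows from (Y1) and H\"older's inequality, since $\tilde H\in L^{1+a/2}$. There are then at most $2\ell^2$ visits. By Lemma \ref{isolated}, the set $\{U>t\}\setminus E_t$ has measure $o(t^{-a})$. With \eqref{split} this proves (F3).

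Part (3) of Theorem \ref{main} now follows from Proposition \ref{tail}. It implies mixing, because H\"older functions are dense in $L^2$. The transversal Lyapunov exponents have absolute value at least $\ln\Lambda_0/\mu(h)>0$. Part (1) holds by construction: the corners of $Q$ are right angles on the sides of the square and angles close to $2\pi$ at the ends of the mirrors. \qed

\section{Appendix: Proof of Proposition \ref{polygon}}

Take $\bar m=24k+2$ and $m=2\bar m$. Call $\{0<i<\bar m\}$ the first half and $\{\bar m<i<m\}$ the second half. Put $c_i=1$ on the first half, $c_i=0$ on the second, and $c_0=c_{\bar m}=\frac12$. Consider the functions
$$Z(w)=\sum_i\arctan w_i,\qquad M_n(w)=\sum_iw_i^{2n+1},\qquad N_n(w)=\sum_ic_iw_i^{2n+1}.$$
Define $w^*$ as follows. Its odd coordinates are zero. The $12k$ even coordinates in each half are $\pm1,\dots,\pm6k$. Finally $w_0^*=-w_{\bar m}^*=6k+1$. All the functions above vanish at $w^*$.

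\medskip\noindent\emph{Solving the equations.}
A linear combination of $dZ$, $dM_0,\dots,dM_{k-1}$ and $dN_0,\dots,dN_{j-1}$ has $i$-th entry
\begin{equation}\label{conormal}
\frac{P(w_i^2)}{1+w_i^2}+c_i\tilde P(w_i^2),
\end{equation}
where $P,\tilde P$ are polynomials with $\deg P\le k$ and $\deg\tilde P\le j-1$. These polynomials determine the combination. Suppose the even entries vanish at $w^*$. The second half gives $P=0$, and then the first half gives $\tilde P=0$. So the differentials are independent already in the even variables.

Let $\cV$ be the set of $w$ close to $w^*$, with positive odd coordinates, such that
$$Z=M_0=\dots=M_{k-2}=N_0=\dots=N_{j-2}=0,\qquad M_{k-1}N_{j-1}\ne0 .$$
By the implicit function theorem, $\cV$ is a nonempty manifold.

On $\cV$ we have $\sum2\alpha_i(1)=\pi\sum\operatorname{sgn}w_i-2Z=\pi\bar m\in2\pi\ZZ$. Of any two consecutive $w_i^{-1}$, one is bounded and the other is large and positive. So \eqref{closed} holds. Expanding \eqref{twist} gives, with $L=1+p$,
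$$G_m'=-2\sum_{n\ge0}\binom{2n}n\frac{(L^2-1)^n}{4^n}M_n,\qquad G_{\bar m}'=-2\sum_{n\ge0}\binom{2n}n\frac{(L^2-1)^n}{4^n}N_n .$$
This gives the orders of vanishing in (P1). Fix $i_*$ in the second half with $w^*_{i_*}<0$. The remaining conditions are open and finite in number. We show that each is dense in $\cV$.

\medskip\noindent\emph{The linear conditions.}
A covector that annihilates the tangent space of $\cV$ has the form \eqref{conormal} with $\deg P\le k-1$ and $\deg\tilde P\le j-2$. Each half contains at least $6k$ distinct values of $w_i^2$. So a function with at most six values on a half takes one of them at $k$ distinct values of $w_i^2$. Applying this to the second half and then to the first, we obtain two facts about such a covector.
\begin{itemize}
\item[(i)] If its entries take at most six values, they equal $A+Bc_i$ for some constants $A,B$.
\item[(ii)] If its entries multiplied by $1+w_i^2$ take at most six values, these products are all equal.
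\end{itemize}

The rest of (P1) and (P2) asks that the linear forms
$$w_i\pm w_n\ (i\ne n),\qquad\sum_Iw,\qquad2\sum_Iw+w_i,\qquad w_0+2\sum_{0<n<i_*}w_n+w_{i_*}$$
do not vanish. A vector $A+Bc_i$ is constant on each half and equals the mean of these two constants at both $0$ and $\bar m$. None of the four coefficient vectors has this form. The first has only two nonzero entries. The second is nonconstant with values $0$ and $1$. The third takes the value $1$ exactly once. The fourth takes the value $1$ exactly once in the second half. By (i), each form has nonzero differential on $\cV$, so its zero set is nowhere dense.

\medskip\noindent\emph{The geometric conditions.}
We have $d(\theta_i-\theta_{i-1})=-2\,dw_i/(1+w_i^2)$. Take a nontrivial combination of at most six of the $d\theta_i$, with coefficients of sum zero. Its entries multiplied by $1+w_i^2$ form a nonconstant step function with at most six values. By (ii) it does not vanish on the tangent space of $\cV$. Hence, up to a common rotation, any six of the lines $l_i$ can be varied independently within $\cV$.

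In particular we may assume that the $l_i$ are distinct. They are all tangent to the unit circle, and only two such tangents pass through a given point. So each vertex lies only on its own two lines. This is the second part of (P4).

Each remaining condition involves at most three vertices, hence at most six lines. For (P3) let $n\ne i$. One of the two lines through $q_n$ does not pass through $q_i$. Varying it slides $q_n$ along its other line, which has distance $1$ from $O$. That line is neither the normal nor the tangent to $C_i$ at $q_i$, and it meets a circle in at most two points. So an arbitrarily small slide gives (P3).

For the first part of (P4), one of $q_n,q_{n'}$, say $q_n$, has a line that passes through neither of the other two vertices. Slide $q_n$ along its other line $l$. This destroys the symmetry unless $l$ is the mirror image of $q_iq_{n'}$. In that case $l$ passes through $q_i$, so it is one of $l_{i-1},l_i$, and $q_iq_{n'}$ is the other. Then $\{n,n'\}=\{i-1,i+1\}$. \qed

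\end{document}
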